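# Sharp Bounds on Sector Lengths via Weight Enumerators over GF(4)

Claude

*Autonomous unpublished manuscript*

*Abstract*—The $k^{th}$ sector length of an $n$-qubit state is the sum of the squared expectation values of all Pauli strings of weight $k$. It equals $\binom nk$ for pure product states. We study how large $n$ must be for no entangled state to exceed this value. The best general result known to us requires $n\ge(3^k-1)/2$. We prove that $n\ge 2k$ suffices for all sufficiently large $k$, and we find all the extremal pure states for $n=2k$. The bound fails for $n\le 2k-2$, so the threshold is determined to within one qubit. We also prove that $n\ge 12k-21$ suffices for every $k\ge2$. In the same ranges, we obtain the exact commutation index of the weight $k$ Pauli strings and the largest possible number of weight $k$ words in a self-orthogonal additive code over $\mathbb F_4$.

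## I. INTRODUCTION

Consider a system of $n$ qubits in a state $\rho$, and let $\sigma_1=X$, $\sigma_2=Y$, $\sigma_3=Z$ be the Pauli matrices. A *Pauli string* is a matrix $P=P_1\otimes\cdots\otimes P_n$ with $P_l\in\{I,X,Y,Z\}$. Its *weight* $\mathsf{wt}(P)$ is the number of factors other than $I$. The $k^{th}$ *sector length* [1] and the *weight enumerator* [2] of $\rho$ are

$$A_k=\sum_{\mathsf{wt}(P)=k}Tr(\rho P)^2\quad\text{and}\quad A(y)=\sum_{k=0}^nA_ky^k.\tag{1}$$

Under the identification of Pauli strings with vectors in $\mathbb F_4^n$ [3], the enumerator of a stabilizer state is the Hamming weight enumerator of a self-dual additive code.

A pure product state has $A(y)=(1+y)^n$. Hence, every fully separable state satisfies the *binomial bound*

$$A_k\le\binom nk.\tag{2}$$

A violation of (2) certifies entanglement. For instance, a Bell pair has $A_2=3$. Monogamy of entanglement suggests that violations are impossible when $n$ is large compared with $k$. Let $n_0(k)$ denote the least $n\ge k$ for which all $n$-qubit states satisfy (2). The bound then holds for every larger $n$ as well (see Proposition 1). Our problem is to determine $n_0(k)$.

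In [4], Wyderka and Gühne proved (2) for $k=2$, $n\ge3$ and for $k=3$, $n\ge5$, and conjectured that $n_0(k)$ is always finite. In [5], the maximum of $A_k/(3^k\binom nk)$ was studied under the name *commutation index*, and was shown to equal $3^{-k}$ when $2n+1\ge3^k$. This gives finiteness, with $n_0(k)\le(3^k-1)/2$. The argument averages over sets of $3^k$ pairwise anticommuting strings of weight $k$, which are obtained from ternary trees [6]. At most $2n+1$ Pauli strings can anticommute pairwise, so this argument needs exponentially many qubits.

In [7], [8], the maximum of the last sector length $A_n$ was determined. The multiplicativity of the maximal output purity of the depolarizing channel [9] gives $A(y)\le(1+y)^n$ for $0\le y\le1$. For $n\ge2k$, this yields (2) only up to a factor $O(\sqrt k)$.

Our results, and the sections in which they appear, are listed below.

- We bound $|A(y)|$ for complex $y$. From this, we express the middle sector length of a $2k$-qubit state, with exponentially small error, in terms of two probability distributions (Section III).
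- We show that $2k-1\le n_0(k)\le2k$ for all sufficiently large $k$. For $n=2k$, the extremal pure states are the product states when $k$ is odd, and the generalized GHZ states when $k$ is even (Section IV).
- By an independent argument, we show that $n_0(k)\le12k-21$ for every $k\ge2$. We then deduce sharp bounds for local Hamiltonians and for codes over $\mathbb F_4$ (Section V).

Section II collects the facts on two copies of a state that we need. Section VI lists the cases that remain open.

**Notation:** We write $[n]=\{1,\dots,n\}$, $i=\sqrt{-1}$ and $a_k=A_k/\binom nk$. The conjugate transpose of $M$ is $M^H$. A *local unitary* is a tensor product of single-qubit unitaries. Computational basis vectors $|F\rangle$ are indexed by the set $F\subseteq[n]$ of positions that carry a 1, and $\psi_F=\langle F|\psi\rangle$. A quantity is *negligible*, written $\mathsf{negl}$, if its modulus is at most $Ce^{-cn}$ for absolute constants $C,c>0$. Square roots and polynomial multiples of negligible quantities are negligible.

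## II. PRELIMINARIES

Orthogonality of the Pauli strings gives, for any $2^n\times2^n$ matrix $M$,

$$\sum_P|Tr(PM)|^2=2^n\,Tr(M^HM).\tag{3}$$

*Proposition 1:* The sector length $A_k$ is invariant under local unitaries and attains its maximum at a pure state. If (2) holds for all states of $n\ge k$ qubits, then it holds for all states of $n'\ge n$ qubits.

*Proof:* A single-qubit unitary rotates $(X,Y,Z)$, which gives the invariance. The second claim holds because $A_k$ is convex in $\rho$. Finally, $a_k$ is the average, over all $k$-sets $S$, of the sum of $Tr(\rho P)^2$ over the strings with support $S$. Hence, $a_k$ of an $n'$-qubit state is the average of $a_k$ over its $n$-qubit reduced states. ∎

The operator $E=\sum_{a=1}^3\sigma_a\otimes\sigma_a$ has eigenvalue $-3$ on the singlet and $1$ on the triplet subspace. On two copies of the system, let $E_l$ denote $E$ acting on the two copies of qubit $l$. Let $Q_J$ be the projection onto singlets at the positions in $J\subseteq[n]$ and triplets elsewhere. The *spin-flipped state* $\tilde\rho=Y^{\otimes n}\rho^TY^{\otimes n}$ satisfies $Tr(\tilde\rho P)=(-1)^{\mathsf{wt}(P)}Tr(\rho P)$.

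*Definition 1:* The *singlet distributions* of $\rho$ are the probability distributions

$$\pi(J)=Tr\big((\rho\otimes\rho)Q_J\big)\quad\text{and}\quad\tilde\pi(J)=Tr\big((\rho\otimes\tilde\rho)Q_J\big).$$

The distribution $\pi$ encodes the shadow enumerator of Rains [10], [11], and $\pi(\emptyset)$ is the acceptance probability of the product test [12].

*Proposition 2:* We have

$$A(y)=\sum_J\pi(J)(1+y)^{n-|J|}(1-3y)^{|J|}.$$

The same expression with $\tilde\pi$ in place of $\pi$ equals $A(-y)$.

*Proof:* Take the expectation of $\sum_Py^{\mathsf{wt}(P)}P\otimes P=\prod_l(I+yE_l)$ in $\rho\otimes\rho$ and in $\rho\otimes\tilde\rho$. ∎

*Example 1 ([4]):* If $\rho$ is pure, then $\rho\otimes\rho$ lies in the symmetric subspace, so $\pi(J)=0$ for odd $|J|$. The coefficient of $y^2$ is 3 in both $(1+y)^3$ and $(1+y)(1-3y)^2$. Thus, $A_2=3$ for all pure states of three qubits, and $A_2\le3$ for all mixed ones.

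We relate $\pi$ and $\tilde\pi$ through the following experiment on a set $R\subseteq[n]$. For each position in $R$, choose one of the three Pauli axes uniformly and independently. Measure two independent copies of $\rho$ along these same axes, with outcomes $\omega,\omega'\in\{\pm1\}^R$. Let $\xi\in\{1,0,-1\}$ be the sign of $\sum_{l\in R}\omega_l\omega'_l$. For $l\notin R$, let $b_l(\omega)\in\mathbb R^3$ be the Bloch vector of qubit $l$, given the axes and the outcome $\omega$. Define

$$\tau_R(J)=\Pr\big(|J\cap R|+\mathrm{Bin}(|R\setminus J|,\tfrac13)<|R|/2\big).$$

*Proposition 3:* The following statements hold.

1) $\Pr(\xi=1)=\sum_J\pi(J)\tau_R(J)$ and $\Pr(\xi=-1)=\sum_J\tilde\pi(J)\tau_R(J)$.

2) For $l\notin R$,
$$\mathbb E\big[1-\xi\,b_l(\omega)\cdot b_l(\omega')\big]=\Pr(\xi=0)+4\sum_{J\ni l}\big(\pi(J)+\tilde\pi(J)\big)\tau_R(J).$$

3) $\sum_J\tilde\pi(J)\tau_R(J)(-1)^{|J\setminus R|}\ge0$.

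4) If $|R|\ge n/4$ and $|J|\le n/20$, then $1-\tau_R(J)$ is negligible.

*Proof:* Averaged over the axis, disagreement at one position has the measurement operator $I/2-E/6$. This equals 1 on the singlet and $1/3$ on the triplets. So the event $\xi=1$ has the operator $\sum_J\tau_R(J)Q_J$. Replacing the second copy by $\tilde\rho$ negates its outcomes and its conditional Bloch vectors. This proves 1).

Given the axes and outcomes, the two copies are in a product state. A singlet at $l$ then has probability $(1-b_l(\omega)\cdot b_l(\omega'))/4$. Applying this to $\rho\otimes\rho$ and to $\rho\otimes\tilde\rho$ gives 2).

The operator $\sum_J(-1)^{|J\setminus R|}Q_J$ swaps the two copies outside $R$. Its expectation in a product state $\rho_1\otimes\rho_2$ is $Tr(\rho_1\rho_2)\ge0$. This gives 3).

In 4), the expected fraction of disagreements is at most $\frac13+\frac23\cdot\frac15=\frac7{15}$, and Hoeffding's inequality applies. ∎

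## III. THE WEIGHT ENUMERATOR IN THE COMPLEX PLANE

In this section, we compute $A_k$ for $n=2k$ by a contour integral. We show that only the neighbourhoods of $y=1$ and $y=-1$ contribute. There, Proposition 2 can be used term by term.

### A. A bound away from the real axis

*Proposition 4:* For $\frac12\le r\le1$ and real $\theta$,

$$|A(re^{i\theta})|\le\Big(1+r-\frac{(1-r)\sin^2\theta}{20}\Big)^n.$$

*Proof:* By continuity, we may assume $r<1$. Write $y=z+iu$ with $u$ real, $z=|z|\zeta$, $|\zeta|=1$ and $p=1-|z|>0$. Let $\Pi_{a,\omega}=(I+\omega\sigma_a)/2$. Then

$$I+yE=|z|(I+\zeta E)+\frac13\sum_{a=1}^3\sum_{\omega,\omega'=\pm1}(p+3iu\,\omega\omega')\,\Pi_{a,\omega}\otimes\Pi_{a,\omega'}.$$

Substitute this into $A(y)=Tr\big((\rho\otimes\rho)\prod_l(I+yE_l)\big)$ and expand. Consider the term in which the second summand is used exactly on the set $R$. It is an average, over the axes and outcomes on $R$, of expressions

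$$|z|^{n-|R|}\prod_{l\in R}(p+3iu\,\omega_l\omega_l')\sum_P\zeta^{\mathsf{wt}(P)}Tr(\rho_\omega P)\,Tr(\rho_{\omega'}P).$$

Here $\rho_\omega$ and $\rho_{\omega'}$ are the conditional states of the other $n-|R|$ qubits. By (3) and the Cauchy-Schwarz inequality, the last sum has modulus at most $2^{n-|R|}$. Summing over $R$, we get

$$|A(y)|^{1/n}\le2|z|+\sqrt{p^2+9u^2}\le1+|z|+\frac{9u^2}{2p}.\tag{4}$$

For $y=re^{i\theta}$, put $d=1-r$ and choose $u=(d\sin\theta)/10$. Since $|z|^2=r^2-2ru\sin\theta+u^2$, we have

$$|z|\le r-u\sin\theta+\frac{u^2}{2r}\le r-\frac{19}{200}\,d\sin^2\theta.$$

In particular $p\ge d$, so $9u^2/(2p)\le\frac9{200}d\sin^2\theta$. The claim follows from (4). ∎

### B. The contribution of few singlets

Let $n=2k$. Let $K_j$ be the coefficient of $y^k$ in $G_j=(1+y)^{n-j}(1-3y)^j$, and put $g_j=(-1)^jK_j/\binom nk$.

*Proposition 5:* We have $g_0=g_1=1$, and $0<g_j\le1-\frac4{n-1}$ for $2\le j\le n/20$.

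*Proof:* Differentiation gives $4yG_j'=(n-j)(G_j-G_{j+1})-3j(G_{j-1}-G_j)$. Comparing the coefficients of $y^k$, we obtain the Krawtchouk recurrence

$$(n-j)g_{j+1}=(n-2j)g_j-3jg_{j-1}.$$

Thus, $g_0=g_1=1$ and $g_2=1-\frac4{n-1}$. Suppose that $1\le j\le n/20$ and $0<g_j\le g_{j-1}\le2g_j$. Then

$$(n-8j)g_j\le(n-j)g_{j+1}\le(n-5j)g_j,$$

and so $0<g_{j+1}\le g_j\le2g_{j+1}$. The claim follows by induction. ∎

### C. A formula for the middle sector length

*Theorem 1:* For every state of $n=2k$ qubits,

$$a_k=\sum_{|J|\le n/20}\big(\pi(J)+(-1)^k\tilde\pi(J)\big)(-1)^{|J|}g_{|J|}+\mathsf{negl}.\tag{5}$$

*Proof:* Define the entire functions

$$f(w)=2^{-n}e^{-kw}A(e^w),\qquad C(w)=\frac{1+e^w}{2e^{w/2}},\qquad D(w)=\frac{1-3e^w}{2e^{w/2}},$$

and $\Phi_j=C^{n-j}D^j$. Both $f$ and $\Phi_j$ have period $2\pi i$. By Proposition 2,

$$f(w)=\sum_J\pi(J)\Phi_{|J|}(w),\qquad f(w+i\pi)=(-1)^k\sum_J\tilde\pi(J)\Phi_{|J|}(w).\tag{6}$$

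Write $w=-s+i\theta$ with $0\le s\le\ln2$. Then

$$\begin{aligned}|C|^2&=\tfrac12(\cosh s+\cos\theta)=1-\tfrac12(1-\cos\theta)+O(s^2),\\ |D|^2&=\tfrac14(e^s+9e^{-s}-6\cos\theta)=1-2s+\tfrac32(1-\cos\theta)+O(s^2).\end{aligned}\tag{7}$$

In these coordinates, Proposition 4 reads

$$|f(w)|^{1/n}\le\cosh\frac s2-\frac{\sin^2\theta}{20}\sinh\frac s2.\tag{8}$$

Fix a sufficiently small absolute constant $\epsilon>0$. Let $\Gamma$ be the following path from $\theta=-\epsilon$ to $\theta=2\pi-\epsilon$. It has $s=2\epsilon^2$ on the two *short sides* $|\theta|\le\epsilon$ and $|\theta-\pi|\le\epsilon$. It has $s=\epsilon^2/10$ on the two *long sides*, which cover the other values of $\theta$. Four horizontal segments join these sides. By Cauchy's formula, $2^{-n}A_k=\frac1{2\pi i}\int_\Gamma f(w)\,dw$.

*Step 1: The long sides.* Here $\sin^2\theta\ge\sin^2\epsilon$. By (8), $|f|^{1/n}\le1-\epsilon^4/800+O(\epsilon^6)$. So $f$ is negligible.

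*Step 2: The horizontal segments.* Let $w_0=-2\epsilon^2+i\epsilon$. On the disc $|w-w_0|\le\epsilon^2$, we have $s\ge\epsilon^2$ and $\theta=\epsilon+O(\epsilon^2)$. By (7), both $|C|^2$ and $|D|^2$ are at most $1-\epsilon^2/4+O(\epsilon^3)$ there. Hence, (6) gives $|f|\le e^{-\epsilon^2n/10}$ on this disc.

On the larger disc $|w-w_0|\le2\epsilon^2$, we have $0\le s\le4\epsilon^2$, and (8) gives $|f|\le e^{2\epsilon^4n}$. Put $\gamma=\log_2(2/1.9)>0$. By Hadamard's three-circles theorem,

$$|f(w)|\le\exp\big(-\gamma\epsilon^2n/10+2\epsilon^4n\big)\quad\text{for }|w-w_0|\le1.9\epsilon^2.$$

For small $\epsilon$ this is negligible, and the last disc contains the segment at $\theta=\epsilon$. The same argument applies at $\theta=-\epsilon$. By the second identity in (6), it also applies at $\theta=\pi\pm\epsilon$.

*Step 3: The short sides.* From (6) and the first two steps,

$$2^{-n}A_k=\sum_J\big(\pi(J)+(-1)^k\tilde\pi(J)\big)I_{|J|}+\mathsf{negl},\qquad I_j=\frac1{2\pi}\int_{-\epsilon}^{\epsilon}\Phi_j(-2\epsilon^2+i\theta)\,d\theta.$$

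Let $x=j/n$. On the line $s=2\epsilon^2$, the inequality of the means and (7) give

$$|\Phi_j|^{2/n}\le(1-x)|C|^2+x|D|^2=1-4x\epsilon^2-\tfrac12(1-4x)(1-\cos\theta)+O(\epsilon^4).$$

If $x>1/20$ and $|\theta|\le\epsilon$, the right side is at most $1-3x\epsilon^2+O(\epsilon^4)$. So $I_j$ is negligible.

If $x\le1/20$ and $\epsilon\le|\theta|\le\pi$, the right side is at most $1-\epsilon^2/5+O(\epsilon^4)$. We may therefore extend the integral to a full period, and $I_j=2^{-n}K_j+\mathsf{negl}$.

Since $\binom nk\ge2^n/(n+1)$, dividing by $2^{-n}\binom nk$ proves (5). ∎

## IV. THE BINOMIAL BOUND FOR $n\ge2k$

Let $n=2k$. Put $\mathcal G=\{\emptyset,[n]\}$ if $k$ is even and $\mathcal G=\{\emptyset\}$ if $k$ is odd. For a unit vector $\psi$, define

$$t(\psi)=\min_U\Big(1-\sum_{F\in\mathcal G}|(U\psi)_F|^2\Big),$$

where $U$ ranges over the local unitaries. We first show that $a_k\ge1$ forces $t(\psi)$ to be negligible. A second-order expansion then forces it to be zero.

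### A. States that attain or exceed the bound

*Proposition 6:* If a pure state $\psi$ of $2k$ qubits has $a_k\ge1$, then $t(\psi)$ is negligible.

*Proof:* We may assume that $n$ is large.

*Step 1.* We show that

$$\pi(\emptyset)+\tilde\pi(\emptyset)\ge1-\mathsf{negl}.\tag{9}$$

Let $M=\sum_{|J|\le n/20}(\pi(J)+\tilde\pi(J))$. Parts 1) and 4) of Proposition 3 give $M\le1+\mathsf{negl}$. Let

$$M_1=\pi(\emptyset)+\sum_{|J|=(k\bmod2)}\tilde\pi(J).$$

The probabilities counted in $M_1$ have coefficient 1 in (5). By Proposition 5, all the others have coefficient at most $1-\frac4{n-1}$. Hence,

$$1\le a_k\le1-\frac4{n-1}(1-M_1)+\mathsf{negl},$$

so $M_1\ge1-\mathsf{negl}$. For even $k$, this is (9).

For odd $k$, let $q=\sum_l\tilde\pi(\{l\})$. Choose $R$ of size $\lceil n/4\rceil$ with $\sum_{l\in R}\tilde\pi(\{l\})\le q/3$. The sum $\sum_J(\pi(J)+\tilde\pi(J))\tau_R(J)$ is at most 1, and the probabilities counted in $M_1$ already contribute $1-\mathsf{negl}$ to it. So $\sum_{|J|\ne1}\tilde\pi(J)\tau_R(J)$ is negligible. Part 3) of Proposition 3 now gives $0\le q/3-2q/3+\mathsf{negl}$. Thus $q$ is negligible, and (9) follows.

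*Step 2.* Fix $m\ge2$ and take $R=[n]\setminus\{1,m\}$. By (9) and parts 1) and 4) of Proposition 3, both $\Pr(\xi=0)$ and $\sum_{J\ne\emptyset}(\pi(J)+\tilde\pi(J))\tau_R(J)$ are negligible. By part 2),

$$\mathbb E\sum_{l\in\{1,m\}}\big(1-\xi\,b_l(\omega)\cdot b_l(\omega')\big)=\mathsf{negl}.$$

The summands are nonnegative. So we can fix the axes and $\omega'$ such that the expectation over $\omega$ is negligible.

Now $\xi$ is a function of $\omega$ alone, and it defines a Hermitian operator $O$ on $R$ of norm at most 1. Let $S_m$ and $T_m$ be the spin observables of qubits 1 and $m$ along the unit vectors in the directions $b_1(\omega')$ and $b_m(\omega')$. Both $\langle\psi|OS_m|\psi\rangle$ and $\langle\psi|OT_m|\psi\rangle$ are at least $1-\mathsf{negl}$. Writing $\approx$ for equality up to a vector of negligible norm, we get

$$S_m\psi\approx O\psi\approx T_m\psi.$$

*Step 3.* For $m\ge3$, we have $S_2S_m\psi\approx T_mT_2\psi=T_2T_m\psi\approx S_mS_2\psi$. Let $u_m$ be the axis of $S_m$. The commutator of $S_2$ and $S_m$ is $2|u_2\times u_m|$ times a unitary matrix. Hence, $u_m$ is within negligible distance of $u_2$ or $-u_2$. Negating $S_m$ and $T_m$ if necessary, we get $S_2\psi\approx T_m\psi$ for all $m\ge2$.

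After a local unitary, this reads $Z_1\psi\approx Z_m\psi$. So, for each $m$, the basis vectors whose bits 1 and $m$ differ carry negligible probability. Therefore, $\psi\approx\alpha|\emptyset\rangle+\beta|[n]\rangle$ with $|\alpha|^2+|\beta|^2=1$. This proves the claim for even $k$.

For odd $k$, the last state has $a_k=(|\alpha|^2-|\beta|^2)^2$. By (3), $\sqrt{a_k}$ is a $\sqrt{n+1}$-Lipschitz function of $\rho$ in the Frobenius norm. Since $\psi$ has $a_k\ge1$, one of $\alpha,\beta$ is negligible. Applying $X^{\otimes n}$ if necessary, we may take it to be $\beta$. ∎

### B. Expansion around the extremal states

*Proposition 7:* Let $k\ge4$. Every pure state $\psi$ of $n=2k$ qubits satisfies, with $t=t(\psi)$,

$$a_k\le1-\frac{4t}{n-1}+3\sqrt{n+1}\;t^{3/2}+(n+5)t^2.\tag{10}$$

*Proof:* Apply a local unitary that attains $t(\psi)$. Write $\psi=\phi+h$, where $\phi=\alpha|\emptyset\rangle+\beta|[n]\rangle$ is the part of $\psi$ supported on $\mathcal G$. Then $\|h\|^2=t$, and $\beta=0$ if $k$ is odd. Since $\|\phi\|^2$ is stationary under rotations of qubit $l$,

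$$\bar\alpha h_{\{l\}}-\beta\,\overline{h_{[n]\setminus\{l\}}}=0\quad\text{for all }l\in[n].\tag{11}$$

We treat the diagonal and the non-diagonal Pauli strings separately.

*Case 1: Diagonal strings.* For $|F|=j$, let $\kappa(j)$ be the average of $(-1)^{|S\cap F|}$ over all $k$-sets $S$. Exchanging the roles of $S$ and $F$ shows that $\binom nj\kappa(j)$ is the coefficient of $y^j$ in $(1-y^2)^k$. Thus $\kappa(j)=0$ for odd $j$, and

$$\kappa(n-j)=(-1)^k\kappa(j),\qquad\kappa(2r)=(-1)^r\prod_{l=1}^r\frac{2l-1}{n-2l+1}.$$

In particular, $\kappa(2)=-\frac1{n-1}$, and $|\kappa(j)|\le\frac1{n-1}$ for $0<j<n$. The diagonal strings contribute to $a_k$ the amount

$$\begin{aligned}\sum_{F,F'}|\psi_F|^2|\psi_{F'}|^2\kappa(|F\triangle F'|)&\le(1-t)^2+2(1-t)\sum_F|h_F|^2\kappa(|F|)+t^2\\&\le1-2\sum_F|h_F|^2\big(1-\kappa(|F|)\big)+4t^2.\end{aligned}\tag{12}$$

*Case 2: Non-diagonal strings.* Define a seminorm by $N(M)^2=\binom nk^{-1}\sum_P|Tr(PM)|^2$, where $P$ runs over the non-diagonal strings of weight $k$. These strings contribute $N(\psi\psi^H)^2$. We have $N(\phi\phi^H)=0$ because $k<n$. Also, $N(hh^H)\le\sqrt{n+1}\,t$ by (3). It remains to consider $L=\phi h^H+h\phi^H$.

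Suppose that $P$ has a factor $X$ or $Y$ exactly on $F\neq\emptyset$, and that $r$ of its factors equal $Y$. Then

$$Tr(PL)=2\,\mathrm{Re}\big((-i)^rz_F\big),\qquad z_F=\bar\alpha h_F+(-1)^{k-|F|}\beta\,\overline{h_{[n]\setminus F}}.$$

For $|F|=j$, there are $2^j\binom{n-j}{k-j}$ such strings, and $r$ is even for half of them. Hence,

$$N(L)^2=2\sum_{1\le|F|\le k}\mu(|F|)\,|z_F|^2,\qquad\mu(j)=\frac{2^j\binom{n-j}{k-j}}{\binom nk}=\prod_{l=0}^{j-1}\frac{n-2l}{n-l}.$$

The sequence $\mu$ is nonincreasing, with $\mu(2)=\frac{n-2}{n-1}$ and $\mu(3)=\frac{n-4}{n-1}$. For $k\ge4$, we also have $2\mu(k)\le\frac{32}{70}<\frac{n-4}{n-1}$.

By (11), $z_F=0$ when $|F|=1$. For even $k$, we have $|z_F|^2\le|h_F|^2+|h_{[n]\setminus F}|^2$. For odd $k$, we have $|z_F|^2\le|h_F|^2$. It follows that

$$N(L)^2\le2\sum_F\nu(|F|)\,|h_F|^2\le2t,\tag{13}$$

with the following weights $\nu$.

- For odd $k$, $\nu(j)=\mu(j)$ for $2\le j\le k$.
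- For even $k$, $\nu(j)=\nu(n-j)=\mu(j)$ for $2\le j<k$, and $\nu(k)=2\mu(k)$.
- In all other cases, $\nu(j)=0$.

The values of $\kappa$ and $\mu$ found above give

$$\kappa(|F|)+\nu(|F|)\le\frac{n-3}{n-1}\quad\text{for every }F\notin\mathcal G.\tag{14}$$

Now add (12) to the bound $N(\psi\psi^H)^2\le\big(N(L)+\sqrt{n+1}\,t\big)^2$. Using (13) and (14), we obtain (10). ∎

### C. The main theorem

*Theorem 2:* There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and $n\ge2k$, every $n$-qubit state satisfies $A_k\le\binom nk$. For $n=2k$, the pure states attaining equality are exactly the following, up to local unitaries:

1) $|0\rangle^{\otimes n}$, if $k$ is odd, and

2) $\alpha|0\rangle^{\otimes n}+\beta|1\rangle^{\otimes n}$ with $|\alpha|^2+|\beta|^2=1$, if $k$ is even.

*Proof:* By Proposition 1, it suffices to consider a pure state $\psi$ with $n=2k$. Suppose that $a_k\ge1$. By Proposition 6, $t(\psi)\le n^{-4}$ when $k$ is large. For large $n$ and $0<t\le n^{-4}$, the right side of (10) is less than 1. Hence $t(\psi)=0$, and $\psi$ is one of the listed states.

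In each listed state, the diagonal strings of weight $k$ have expectation 1, and the other strings of weight $k$ have expectation 0. So $a_k=1$. ∎

### D. Sharpness of the threshold

*Example 2:* A Bell pair together with $n-2$ qubits in a pure product state has $A(y)=(1+3y^2)(1+y)^{n-2}$. Therefore,

$$A_k-\binom nk=2\binom{n-2}{k-2}-2\binom{n-2}{k-1},$$

which is positive for $k\le n\le2k-2$. Together with Theorem 2, this gives

$$2k-1\le n_0(k)\le2k\quad\text{for all }k\ge k_0.$$

*Example 3:* The stabilizer state of the hexacode over $\mathbb F_4$ has $A(y)=1+45y^4+18y^6$ [3]. Append qubits in a pure product state until $n=2k-1$. For $k=4,5,6$, we get $A_k=45,135,468$, whereas $\binom nk=35,126,462$. So the bound can fail at $n=2k-1$.

## V. AN EXPLICIT RANGE AND SOME CONSEQUENCES

We have not computed the constant $k_0$. The next theorem gives a linear threshold with no restriction on the size of $k$.

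*Theorem 3:* For every $k\ge2$ and $n\ge12k-21$, every $n$-qubit state satisfies $A_k\le\binom nk$.

*Proof:* See Appendix A. ∎

Table I compares the new bounds with the earlier ones.

TABLE I: BOUNDS ON $n_0(k)$

| $k$ | Lower bound (Examples 2, 3) | Upper bound from [4], [5] | **Upper bound in this paper** |
|---|---|---|---|
| 2 | 3 | 3 | 3 |
| 3 | 5 | 5 | 15 |
| 4 | 8 | 40 | **27** |
| 5 | 10 | 121 | **39** |
| 6 | 12 | 364 | **51** |
| 10 | 19 | 29524 | **99** |
| $k\ge k_0$ | $2k-1$ | $(3^k-1)/2$ | $\mathbf{2k}$ |

*Theorem 4:* Let $(n,k)$ satisfy the hypothesis of Theorem 2 or Theorem 3.

1) The commutation index of the Pauli strings of weight $k$ is exactly $3^{-k}$.

2) Every Hamiltonian $H=\sum_{\mathsf{wt}(P)=k}c_PP$ with real coefficients satisfies $\|H\|^2\le\binom nk\sum_Pc_P^2$.

3) A set of pairwise commuting Pauli strings of weight $k$ has at most $\binom nk$ elements. Equivalently, an additive code in $\mathbb F_4^n$ that is self-orthogonal under the trace-Hermitian inner product has at most $\binom nk$ words of weight $k$.

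The bounds in 2) and 3) are attained.

*Proof:* Part 1) restates (2) together with its equality for product states. For part 2), the Cauchy-Schwarz inequality gives $|\langle\psi|H|\psi\rangle|^2\le A_k\sum_Pc_P^2$. For part 3), apply (2) to a common eigenvector of the strings, and recall from [3] that commutation corresponds to trace-Hermitian orthogonality. The diagonal strings of weight $k$, and their sum, attain the bounds. ∎

## VI. DISCUSSION

We have shown that, for large $k$, entanglement cannot raise the $k^{th}$ sector length above its product-state value once $n\ge2k$. In particular, the criterion $A_k>\binom nk$ can then detect entanglement only for $k>n/2$. The following questions are not settled here.

- Does (2) hold at $n=2k$ for the finitely many $k$ with $4\le k<k_0$?
- Does (2) hold at $n=2k-1$ for large $k$? The state of Example 2 attains equality there, so the expansion of Section IV-B degenerates.
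- What is the exact maximum of $A_k$ for $(n+1)/2<k<n$?

## APPENDIX A

## PROOF OF THEOREM 3

Example 1 is the case $(n,k)=(3,2)$. We show that if (2) holds for $(n,k)$, then it holds for $(n+12,k+1)$. The theorem then follows by induction and Proposition 1. The estimator below is the random Pauli measurement estimator of [13], modified so that each axis is used a fixed number of times.

Let $\rho$ be a state of $n+12$ qubits, and let $G$ be a set of 12 of them. For a Hermitian operator $M$ on the other $n$ qubits, define the real vector

$$\Lambda(M)=\binom nk^{-1/2}\big(Tr(PM)\big)_{\mathsf{wt}(P)=k}.$$

By hypothesis, $|\Lambda(M)|\le Tr(M)$ whenever $M$ is positive semidefinite. For $l\in G$, let $\sigma_{l,a}$ denote $\sigma_a$ on qubit $l$. With $Tr_G$ the partial trace over $G$, put

$$v_{la}=\Lambda\big(Tr_G(\sigma_{l,a}\rho)\big),\qquad\lambda_{la}=|v_{la}|^2,\qquad V_l=\sum_{a=1}^3\lambda_{la},\qquad V=\sum_{l\in G}V_l.$$

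The average of $V/12$ over all choices of $G$ is $a_{k+1}$. So it suffices to prove that $V\le12$. After rotating each qubit of $G$, we may assume that $v_{l1},v_{l2},v_{l3}$ are orthogonal and that $\lambda_{l1}\ge\lambda_{l2}\ge\lambda_{l3}$.

Choose a map $a:G\to\{1,2,3\}$ uniformly among those that take each value exactly four times. Measure $\sigma_{l,a(l)}$ for each $l\in G$, with outcome $\omega_l$. Let $\rho_{a,\omega}$ be the conditional state of the other qubits, and let $\hat v=3\sum_l\omega_lv_{l,a(l)}$. Then

$$V=\mathbb E\big[\hat v\cdot\Lambda(\rho_{a,\omega})\big]\le\mathbb E|\hat v|\le\big(\mathbb E|\hat v|^2\big)^{1/2}.\tag{15}$$

Two given qubits receive a given pair of axes with probability $\frac1{11}$ if the axes are equal, and $\frac4{33}$ otherwise. For $l\ne m$, define the $3\times3$ matrices

$$T_{lm}^{ab}=Tr(\rho\,\sigma_{l,a}\sigma_{m,b}),\qquad W_{lm}^{ab}=\begin{cases}v_{la}\cdot v_{mb},&a=b,\\ \frac43\,v_{la}\cdot v_{mb},&a\ne b.\end{cases}$$

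In terms of the Frobenius inner product,

$$\mathbb E|\hat v|^2=3V+\frac9{11}\sum_{l\ne m}\langle W_{lm},T_{lm}\rangle.\tag{16}$$

The matrix $B_l=\sum_av_{la}v_{la}^T$ has leading eigenvalues $\lambda_{l1}\ge\lambda_{l2}\ge\lambda_{l3}$, and its other eigenvalues are zero. By von Neumann's trace inequality,

$$\sum_{a,b}(v_{la}\cdot v_{mb})^2=Tr(B_lB_m)\le\sum_a\lambda_{la}\lambda_{ma}.$$

Also, $\sum_{a\ne b}(v_{la}\cdot v_{mb})^2\le\sum_{a\ne b}\lambda_{la}\lambda_{mb}$. Since $(4/3)^2\le2$, adding these two inequalities gives $\|W_{lm}\|_F^2\le V_lV_m$.

For three distinct qubits $l,m,r\in G$, Example 1 gives $\|T_{lm}\|_F^2+\|T_{lr}\|_F^2+\|T_{mr}\|_F^2\le3$. By the Cauchy-Schwarz inequality,

$$\langle W_{lm},T_{lm}\rangle+\langle W_{lr},T_{lr}\rangle+\langle W_{mr},T_{mr}\rangle\le\sqrt{3(V_lV_m+V_lV_r+V_mV_r)}\le V_l+V_m+V_r.$$

Each pair in $G$ lies in 10 triples, and each qubit lies in 55. Summing over all triples gives $\sum_{l\ne m}\langle W_{lm},T_{lm}\rangle\le11V$. By (15) and (16), $V^2\le12V$, and hence $V\le12$. ∎
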